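\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A short proof of global well-posedness of the cubic NLS on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr and Kwak proved that the cubic nonlinear Schr\"odinger equation on $\T^2$ is globally well-posed in $H^s$ for every $s>0$, for all data in the defocusing case and below the ground state mass in the focusing case. We give a shorter proof of this result, including its logarithmic spacetime bound and the underlying inverse Strichartz inequality. It uses no inverse theorem for Gowers norms, no nilsequences and no Bohr sets. They are replaced by an identity for the ambiguity function and a rigidity lemma for approximately additive maps.
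\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\T^2=\R^2/(2\pi\Z)^2$. We study the Cauchy problem
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\De u=\pm|u|^2u,\qquad u(0)=u_0\in H^s(\T^2),
\end{equation}
which is \emph{defocusing} for the sign $+$ and \emph{focusing} for the sign $-$. Let $Q$ be the positive radial Schwartz solution of $\De Q-Q+Q^3=0$ on $\R^2$.

The Euclidean problem is critical in $L^2$. Dodson \cite{Ddef,Dfoc} showed that its solutions are global and scatter, provided that $\|u_0\|_{L^2}<\|Q\|_{L^2}$ in the focusing case. On the torus, Bourgain \cite{Bo} obtained local well-posedness for $s>0$. Herr and Kwak extended the solutions globally, first for small mass \cite{HK1} and then in Dodson's range \cite{HK2}. Our purpose is to give a simpler proof of the two main theorems of \cite{HK2}. Throughout, $\log x$ stands for $1+\log^+x$.

\begin{thm}[Defocusing case]\label{thm:def}
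For every $s>0$, the defocusing equation \eqref{NLS} is globally well-posed in $H^s(\T^2)$. If $\|u_0\|_{L^2}\le M$, then for every $T>0$
\begin{equation}\label{eq:main}
\|u\|_{L^4([0,T)\times\T^2)}\les_{s,M,T}(\log\|u_0\|_{H^s})^{1/4}.
\end{equation}
\end{thm}

\begin{thm}[Focusing case]\label{thm:foc}
For every $s>0$, the focusing equation \eqref{NLS} is globally well-posed for data in $H^s(\T^2)$ with $\|u_0\|_{L^2(\T^2)}<\|Q\|_{L^2(\R^2)}$. The bound \eqref{eq:main} holds whenever $\|u_0\|_{L^2}\le M<\|Q\|_{L^2}$.
\end{thm}

Like \cite{HK2}, we start from the Strichartz estimate behind the small mass theory.

\begin{prop}[{\cite[Theorem 1.2]{HK1}}]\label{prop:stri}
If $\widehat\phi$ is supported in a finite set $S\subset\Z^2$ and $I$ is an interval, then
\[
\|e^{it\De}\phi\|_{L^4(I\times\T^2)}\les(1+|I|\log\#S)^{1/4}\|\phi\|_{L^2}.
\]
\end{prop}

The main step is to describe the $L^4$ norm when $|I|\log\#S$ is small. Fix a smooth even function $\psi_1$ supported in $(-2,2)$, with $0\le\psi_1\le1$ and $\psi_1=1$ on $[-1,1]$, and put $\psi=\psi_1\otimes\psi_1$. A \emph{profile at scale} $N\in\{1,2,4,\dots\}$ is a free solution
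\[
b(t,x)=N^{-1}\sum_{\xi\in\Z^2}\psi\Big(\frac{\xi-\xi_0}N\Big)e^{i((x-x_0)\cdot\xi-(t-t_0)|\xi|^2)},\qquad(t_0,x_0,\xi_0)\in\R\times\T^2\times\Z^2.
\]

\begin{thm}\label{thm:profile}
For $\ep>0$ there are $\delta>0$ and $J$ with the following property. Let $\|\phi\|_{L^2}\le1$, let $S=\supp\widehat\phi$ be finite, and let $|I|\log\#S\le\delta$. Then there are profiles $b_1,\dots,b_J$ at scales at most $\sqrt{\#S}$ and numbers $|c_j|\le J$ such that
\[
\Big\|e^{it\De}\phi-\sum_{j\le J}c_jb_j\Big\|_{L^4(I\times\T^2)}\le\ep.
\]
\end{thm}

\begin{cor}[Inverse Strichartz inequality]\label{cor:inv}
For $\ep>0$ there is $\delta>0$ such that, for $\phi$ and $I$ as above, $\|e^{it\De}\phi\|_{L^4(I\times\T^2)}\ge\ep$ implies $|\langle\phi,b(0)\rangle|\ge\delta$ for some profile $b$.
\end{cor}

Both statements are due to \cite{HK2}, and their proof occupies most of that paper. After a reduction to square Fourier supports, it shows that a Gowers $U^7$ norm is large and applies the inverse theorem of Green, Tao and Ziegler \cite{GTZ}. It then lowers the degree of the resulting nilsequences and classifies locally quadratic phases on Bohr sets. We replace these steps by three observations.
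\begin{enumerate}
\item The vertices of a rectangle of fixed shape form a linear pattern over $\Z[i]$. Hence the Cauchy--Schwarz inequality already gives control by the $U^3$ norm (Lemma \ref{lem:U3}).
\item An identity for the ambiguity function converts this control into many large Fourier coefficients of $|e^{it\De}\phi|^2$ (Lemma \ref{lem:large}).
\item These coefficients define an approximately additive map $y$ with $y(\om)$ parallel to $\om$. Such a map is essentially a translate of a multiple of the identity, and the multiple gives the focusing time (Lemma \ref{lem:rigid}).
\end{enumerate}
The reduction to squares also becomes shorter. One counting lemma (Lemma \ref{lem:count}) gives concentration of the modulus, additive structure and the bound on the rank, without Roth's theorem. The nonlinear argument needs neither the spaces $U^p,V^p$ nor a Euclidean inverse Strichartz inequality.

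Several ideas are borrowed. From \cite{HK2} we keep the division into modulus, support and phase, the use of positivity on sublattices, and the passage to rectangles of fixed shape. The transfer of Dodson's theorems by weak limits follows \cite{HK2,Kw}, with extinction as in \cite{IP}. Our counting refines the analysis of crosses in \cite{HK1}. Passing to a dual function is familiar from degree lowering \cite{PP}. The self-duality \eqref{eq:dual} is classical in radar theory and is used in stabilizer testing \cite{GNW}. The extraction of additive quadruples from large Fourier coefficients is due to Gowers \cite{Go}. For recent Strichartz estimates on the circle and on irrational tori, see \cite{DFGGL,WX}. The sharpness examples of \cite{HK2} are not discussed here.

\subsection*{Organisation of the paper}
Section \ref{sec:pre} collects standard tools. Section \ref{sec:rect} introduces a monotone Strichartz norm and estimates it by counting rectangles. Section \ref{sec:ext} treats extinction and compactness. Theorem \ref{thm:profile} and Corollary \ref{cor:inv} are proved in Section \ref{sec:lin}, and Theorems \ref{thm:def} and \ref{thm:foc} in Section \ref{sec:gwp}.

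\subsection*{Logical structure}
Theorem \ref{thm:profile} depends on Proposition \ref{prop:stri} and Sections \ref{sec:pre} and \ref{sec:rect}. It enters the nonlinear argument only through Lemma \ref{lem:conc}. No result of \cite{HK2} is assumed.

\section{Preliminaries}\label{sec:pre}
We write $A\les B$ for $A\le CB$, and $A\ll B$ if $A/B$ is sufficiently small. Within a proof, constants may depend on $\ep$, $c$, $r$, $s$ and $M$ when these occur in the statement. Any other dependence is indicated. Put $[N]=[-N,N]\cap\Z$ and $(a,b)^\perp=(-b,a)$. A vector $\om\in\Z^2$ is \emph{primitive} if the greatest common divisor $\gcd(\om)$ of its coordinates is $1$. The distance to $0$ in $\T=\R/2\pi\Z$ or in $\T^2$ is $|\cdot|_\T$. The multiplier $P_{\le L}$ has symbol $\psi(\xi/L)$, and $P_L=P_{\le L}-P_{\le L/2}$, $P_{>L}=1-P_{\le L}$. In Section \ref{sec:rect} and in the proof of Theorem \ref{thm:profile}, $\T^2$ carries the probability measure.

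\subsection*{Incidences}
We use the Szemer\'edi--Trotter theorem in the following form. It results from inserting the bound $O(n^2/k^3+n/k)$ for the number of $k$-rich lines into the incidence bound.

\begin{prop}[{\cite{ST}, \cite[Chapter 8]{TV}}]\label{prop:ST}
Let $S\subset\R^2$ have at most $n$ points and let $k\ge2$. There are $O(n^2/k^2+n)$ pairs $(\xi,\ell)$ such that $\ell$ is a line, $\xi\in S\cap\ell$ and $\#(S\cap\ell)\ge k$.
\end{prop}

\subsection*{Sumsets and progressions}
For a finite subset $Z$ of an abelian group, $mZ$ is the $m$-fold sumset and $E(Z)$ is the number of solutions of $z_1+z_2=z_3+z_4$ in $Z$. A \emph{progression} of rank $r$ and volume $\prod(2N_i+1)$ is a set
\[
P=\{\xi_0+h_1v_1+\dots+h_rv_r:h_i\in[N_i]\}\subset\Z^2.
\]
It is \emph{$t$-proper} if $h\mapsto\sum h_iv_i$ is injective on $\prod[tN_i]$. The next proposition combines the theorems of Balog--Szemer\'edi--Gowers, Pl\"unnecke--Ruzsa and Freiman with rank reduction.

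\begin{prop}[{\cite[Chapters 2, 5, 6 and Theorem 3.40]{TV}}]\label{prop:add}\
\begin{enumerate}
\item If $\#Z\le n$ and $E(Z)\ge cn^3$, then some $Z'\subset Z$ satisfies $\#Z'\gtrsim_cn$ and $\#(mZ'-m'Z')\les_{c,m,m'}n$ for all $m,m'$.
\item If also $Z\subset\Z^2$, then $Z'$ lies in a progression of rank $O_c(1)$ and volume $O_c(n)$.
\item A progression of rank $r$ and volume $n$ that is not $t$-proper lies in one of rank at most $r-1$ and volume $O_{r,t}(n)$.
\end{enumerate}
\end{prop}

We also need two elementary facts. The second is a version of Hyers' stability theorem.

\begin{lem}\label{lem:gen}
For $c>0$ there are integers $\ell,q\ge2$ such that, if $L\gg_c1$ and $\Omega\subset[L]^2$ has at least $cL^2$ points, then $qn\in\ell\Omega-\ell\Omega$ for all $n\in[L]^2$.
\end{lem}
\begin{proof}
Taking a dense row, we find $B\times\{0\}\subset\Omega-\Omega$ with $0\in B=-B\subset[2L]$ and $\#B\gtrsim L$. Let $m=\max B\sim L$. The image of $B$ in $\Z/m\Z$ has density $\gtrsim1$. It therefore generates a subgroup of index $d\les1$ in $O(1)$ steps. Adding boundedly many copies of $\pm m$, we reach every multiple of $d$ of size $O(L)$. The second coordinate is treated alike, and we take for $q$ a common multiple of the possible indices.
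\end{proof}

\begin{lem}\label{lem:hyers}
Let $\Psi:[L]^2\to\T^2$ satisfy $|\Psi(n+n')-\Psi(n)-\Psi(n')|_\T\le\ka$ whenever the three terms are defined, where $\ka L\ll1$. Then $|\Psi(n)-\Theta n|_\T\les\ka$ for some real matrix $\Theta$.
\end{lem}
\begin{proof}
It suffices to treat $\Psi:\{0,\dots,L\}\to\T$ with $L$ an integer. Since $\Psi(n)=n\Psi(1)+O(\ka L)$, we can lift $\Psi$ to a real function whose additive defect is at most $\ka$. Subtract a linear function so that $\Psi(L)=0$, and let $m=\max|\Psi|$. As $|\Psi(n)+\Psi(L-n)|\le\ka$, some $n\le L/2$ has $|\Psi(n)|\ge m-\ka$. Evaluating at $2n$ gives $2(m-\ka)\le m+\ka$.
\end{proof}

\subsection*{Polynomial recurrence and the $U^3$ norm}
\begin{prop}\label{prop:weyl}
Let $c>0$, $\sigma\ll_c1$ and $L\gg_c1$. Let $F$ be a real polynomial on $\Z^2$ of degree at most $d\in\{1,2\}$ with $|F|_\T\le\sigma$ at $cL^2$ points of $[L]^2$. Then there is an integer $1\le q\les_c1$ such that $|qa|_\T\les_c\sigma L^{-d}$ for every coefficient $a$ of degree $d$.
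\end{prop}
In one variable this is \cite[Lemma 4.5]{GT}, which bounds all nonconstant coefficients. Apply it on dense rows and columns. For the mixed coefficient, apply it once more to the linear coefficient in a row, viewed as a function of the row.

\begin{prop}[Generalized von Neumann inequality]\label{prop:vN}
Let $c_1,\dots,c_4$ be elements of a finite commutative ring whose differences are units. If $|F_j|\le1$, then
\[
\Big|\mathbb E_{x,y}\prod_{j\le4}F_j(x+c_jy)\Big|\le\|F_4\|_{U^3}.
\]
\end{prop}
As in \cite[Lemma 11.4]{TV}, one writes $y=\sum_{j\le3}y_j$, shifts $x$ by $-\sum_{j\le3}c_jy_j$, and applies Cauchy--Schwarz three times.

\subsection*{A decomposition lemma}
The following is a standard boosting argument; compare \cite{TTV,HK2}.

\begin{lem}\label{lem:boost}
Let $\mathcal F$ be a group of unimodular functions on a finite probability space, containing the unimodular constants. For $0<\beta\le1$ and $|g|\le1$ there is $h=\sum_{j\le J}c_j\chi_j$ with $\chi_j\in\mathcal F$ and $J,|c_j|\les_\beta1$, such that $|h|\le2$ and $|\langle g-h,\chi\rangle|\le2\beta$ for all $\chi\in\mathcal F$.
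\end{lem}
\begin{proof}
Let $\Pi$ be the nearest point projection of $\C$ onto the unit disc, and let $h_0=0$. If $\operatorname{Re}\langle g-h_m,\chi\rangle>\beta$ for some $\chi\in\mathcal F$, put $h_{m+1}=\Pi(h_m+\beta\chi)$. This lowers $\|g-h_m\|_2^2$ by at least $\beta^2$, so the process stops at some $m\le\beta^{-2}$. Now $h_m$ is a continuous function of $m$ members of $\mathcal F$, and this function depends only on $m$ and $\beta$. Approximate it uniformly within $\beta$ by a trigonometric polynomial.
\end{proof}

\section{Norms and estimates concerning rectangles}\label{sec:rect}
\subsection{A monotone norm}
For finitely supported $f:\Z^2\to\C$ put
\[
u_f(t,x)=\sum_\xi f(\xi)e^{i(x\cdot\xi-t|\xi|^2)},\qquad D_\eta f(\xi)=f(\xi+\eta)\overline{f(\xi)}.
\]
The Fourier coefficients of $|u_f(t)|^2$ are
\[
\rho_f(t,\eta)=e^{-it|\eta|^2}\sum_\xi e^{-2it\xi\cdot\eta}D_\eta f(\xi).
\]
For $\tau>0$ let $d\mu=(1-|t|/\tau)_+\,dt$, and define a norm by
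\begin{equation}\label{eq:norm}
\|f\|_\tau^4=\int\|u_f(t)\|_{L^4}^4\,d\mu=\sum_\eta\int|\rho_f(t,\eta)|^2d\mu
=\sum_{\xi,\eta,\zeta}\widehat\mu(2\eta\cdot\zeta)\,D_\eta f(\xi+\zeta)\overline{D_\eta f(\xi)}.
\end{equation}
It is translation invariant. Since $\widehat\mu\ge0$, the inequality $|f|\le g$ implies $\|f\|_\tau\le\|g\|_\tau$.

Let $\Rc_f(\eta)$ be the mean of $|\rho_f(t,\eta)|^2$ over $t\in[0,2\pi]$. For $\eta\ne0$ it is a weighted count of rectangles with side $\eta$:
\[
\Rc_f(\eta)=\sum_{\text{lines }\ell\perp\eta}\Big|\sum_{\xi\in\ell}D_\eta f(\xi)\Big|^2.
\]
Proposition \ref{prop:stri} gives
\begin{equation}\label{eq:sumR}
\sum_\eta\Rc_f(\eta)\les\log(\#\supp f)\,\|f\|_{\ell^2}^4.
\end{equation}
Suppose that $\eta\ne0$ and that $\xi\cdot\eta$ is constant modulo $d$ on $\supp f$, as is always the case for $d=\gcd(\eta)$. Then $|\rho_f(\cdot,\eta)|$ has period $\pi/d$, and so
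\begin{equation}\label{eq:per}
\int|\rho_f(t,\eta)|^2d\mu\les(\tau+1/d)\,\Rc_f(\eta).
\end{equation}
For $\eta=0$ the left side equals $\tau\Rc_f(0)$.

Finally, let $\supp f$ lie in a coset of a lattice $\Lambda\cong\Z^2$. For integers $j,k\ge1$ we have
\begin{equation}\label{eq:pos}
\sum_{\eta\in k\Lambda}|\rho_f(t,\eta)|^{2j}\ge k^{-2}\sum_{\eta\in\Lambda}|\rho_f(t,\eta)|^{2j}.
\end{equation}
Indeed, $|\rho_f(t,\cdot)|^{2j}$ is positive definite, so its Fourier series on the dual of $\Lambda$ is nonnegative. The left side is the average of this series over the $k^2$ points of order dividing $k$. The right side is the contribution of the origin.

\subsection{Counting rectangles}
\begin{defn}
A \emph{cross} in $S\subset\Z^2$ is a pair $(\xi,\om)$ with $\xi\in S$ and $\om$ primitive. The set $S$ is \emph{$(B,L,n)$-sparse} if $\#S\le n$ and, for each $m\ge3$, at most $Bn^2/m^3$ crosses satisfy $\#(S\cap(\xi+[L]\om))\ge m$.
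\end{defn}

\begin{lem}\label{lem:count}
Let $K\ge2$, $L=K^8$, $B\ge1$ and $\beta\ge0$. Let $f=\sum_{j\ge0}\la_j2^{-j/2}1_{S_j}$ be a finite sum, where the $S_j$ are disjoint, $\#S_j\le2^j$, $\la_j\ge0$ and $\sum\la_j^2\le3$. Suppose that for each $j$ either $\la_j\le\beta$ or $S_j$ is $(B,L,2^j)$-sparse. Then
\[
\|f\|_\tau^4\les\frac B{\log K}+O_K\big(\beta+\tau\log\#\supp f\big).
\]
\end{lem}
\begin{proof}
Multiply \eqref{eq:pos}, with $\Lambda=\Z^2$ and $j=1$, by Euler's function $\varphi(k)$, and sum over $k\le K$. We have $\sum_{k\le K}\varphi(k)k^{-2}\gtrsim\log K$ and $\sum_{k\le K,\,k|a}\varphi(k)\le\min(a,K^2)$. With $W(a)=\min(1,K^2/a)$, \eqref{eq:sumR} and \eqref{eq:per} therefore give
\[
\|f\|_\tau^4\log K\les K^2\tau\log\#\supp f+\Sigma,\qquad\Sigma=\sum_{\eta\ne0}W(\gcd(\eta))\,\Rc_f(\eta).
\]
It remains to prove $\Sigma\les B+O_K(\beta)$.

The \emph{richness} of a cross $(\xi,\om)$ in $S_j$ is the larger of the numbers of points of $S_j$ on $\xi+\R\om$ and on $\xi+\R\om^\perp$. Call the cross \emph{single} if its richness is $1$, \emph{heavy} if its richness exceeds $2^{j/2}$, and \emph{regular} otherwise. By Proposition \ref{prop:ST}, $S_j$ has $O(2^j)$ heavy crosses, and $O(2^{2j}\ka^{-2})$ regular crosses of richness at least $\ka$.

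Write $\eta=a\om$ with $a\ge1$ and $\om$ primitive. Split the inner sum in $\Rc_f(\eta)$ according to the types of $(\xi,\om)$ and $(\xi+\eta,\om)$, and then square. This reduces us to summing $W(a)\prod f(\xi_i)$ over rectangles with
\[
\xi_2-\xi_1=\xi_3-\xi_4=a\om,\qquad\xi_4-\xi_1\perp\om,
\]
in which $\xi_1,\xi_4$ have the same type and $\xi_2,\xi_3$ have the same type. The two pairs play symmetric roles. The terms with $\xi_1=\xi_4$ contribute $O(1)$, and we discard them.

Suppose first that $\xi_1,\xi_4$ are heavy. A rectangle is determined by $\om$ and either diagonal, and $2\prod f(\xi_i)\le f(\xi_1)^2f(\xi_3)^2+f(\xi_4)^2f(\xi_2)^2$. The sum is thus $O(\sum\la_j^2\cdot\|f\|_{\ell^2}^2)=O(1)$.

In the other cases fix the level $S_{j_i}$ of $\xi_i$ and a dyadic range $[\ka_i,2\ka_i)$ for its richness. Put
\[
n_i=2^{j_i},\qquad\ka=\max\ka_i,\qquad e=|j_1-j_3|+|j_2-j_4|.
\]
Let $\mathcal N$ be the number of such rectangles, weighted by $W(a)$ and divided by $(n_1n_2n_3n_4)^{1/2}$. They contribute $\mathcal N\prod\la_{j_i}$. Choosing any side and then one more vertex gives
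\begin{equation}\label{eq:side}
\mathcal N\les\ka\,2^{-e/2}.
\end{equation}
We claim that, apart from one exceptional case,
\begin{equation}\label{eq:gain}
\mathcal N\les B\ka^{-1/16}.
\end{equation}
A geometric mean of the two bounds is $B\ka^{-c}2^{-ce}$ for some $c>0$. Its sum against $\prod\la_{j_i}$ over all $j_i,\ka_i$ is $O(B)$.

If all vertices are single, \eqref{eq:gain} follows from \eqref{eq:side}. Next let $\xi_1,\xi_4$ be single and $\xi_2,\xi_3$ regular. The cross at $\xi_2$ determines the rectangle, and so does the cross at $\xi_3$. Hence there are $O(n_2n_3/(\ka_2\ka_3))$ rectangles. Starting from the side $\xi_1\xi_4$, there are also $O(n_1n_4\min(\ka_2,\ka_3))$ of them. The geometric mean gives $\mathcal N\les\ka^{-1/2}$.

Finally let all vertices be regular. Call $\xi_i$ \emph{clustered} if $\xi_i+[L]\om$ contains at least $3\ka_i^{3/4}$ points of $S_{j_i}$, and fix which vertices are clustered. Let $c_i$ be the number of possible crosses at $\xi_i$. Let $s_i$ be the largest $W$-weighted number of choices for $\xi_i$, given $\om$ and the neighbour of $\xi_i$ along $\om$. We count rectangles by choosing a cross, then its neighbour along $\om$, then its neighbour along $\om^\perp$. The geometric mean over the four starting vertices is
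\[
\mathcal N\les\prod_{i\le4}\theta_i^{1/4},\qquad\theta_i=c_is_i\ka_i/n_i^2.
\]
Always $c_i\les n_i^2\ka_i^{-2}$ and $s_i\les\ka_i$, so $\theta_i\les1$.

If $\xi_i$ is not clustered, fewer than $3\ka_i^{3/4}$ choices have $a\le L/2$. The other choices have $W(a)\les a^{-3/4}$, hence total weight $O(\ka_i^{1/4})$. Thus $\theta_i\les\ka_i^{-1/4}$. If $\xi_i$ is clustered and $S_{j_i}$ is sparse, then $c_i\le Bn_i^2\ka_i^{-9/4}$, and so $\theta_i\les B\ka_i^{-1/4}$. This proves \eqref{eq:gain} unless a vertex with $\ka_i=\ka$ is clustered and has $\la_{j_i}\le\beta$.

In that exceptional case $\ka\les_K1$. There are then $O_K(\min n_i^2)$ rectangles, so $\mathcal N\les_K(\min n_i/\max n_i)^{1/2}$. The total contribution is $O_K(\beta\sum\la_j^3)=O_K(\beta)$.
\end{proof}

\subsection{The ambiguity function}
Let $G=\Z^2\times\T^2$. For $z=(\eta,y)\in G$ put
\[
W_zf(\xi)=e^{-iy\cdot\xi}f(\xi+\eta),\qquad\A_f(z)=\langle W_zf,f\rangle=\sum_\xi e^{-iy\cdot\xi}D_\eta f(\xi).
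\]
Then $|\rho_f(t,\eta)|=|\A_f(\eta,2t\eta)|$ and $|\langle W_zf,W_{z'}f\rangle|=|\A_f(z-z')|$. The integral $\int_G|\A_f|^4$ is the unnormalized eighth power of the $U^3$ norm of $f$. Moreover,
\begin{equation}\label{eq:dual}
\int_G|\A_f(z)|^2e^{i(\eta\cdot y'-\eta'\cdot y)}\,dz=|\A_f(\eta',y')|^2.
\end{equation}
To see this, integrate in $y$. The left side becomes $\sum_{\xi,\eta}e^{i\eta\cdot y'}D_{\eta'}f(\xi)\overline{D_{\eta'}f(\xi+\eta)}$, which is the right side.

Galilean invariance gives $|u_{W_zf}(t,x)|=|u_f(t,x-y+2t\eta)|$, so $\rho_{W_zf}(t,\eta')=e^{i\eta'\cdot(2t\eta-y)}\rho_f(t,\eta')$. Taking $y'=2t\eta'$ in \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:cube}
\int_G|\A_f(z)|^2\rho_{W_zf}(t,\eta')\,dz=|\rho_f(t,\eta')|^2\rho_f(t,\eta').
\end{equation}

\section{Extinction and compactness}\label{sec:ext}
\subsection*{Extinction}
Let $b^N$ be the profile at scale $N$ with $(t_0,x_0,\xi_0)=0$. We use Bourgain's bound \cite[Lemma 3.18]{Bo}, in the form given in \cite{KV}. If $a/q$ is reduced, $1\le q<N$ and $\theta=|t/2\pi-a/q|\le1/(qN)$, then
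\[
\|b^N(t)\|_{L^\infty}\les Nq^{-1}(1+N^2\theta)^{-1}.
\]
By Dirichlet's theorem these arcs cover $\R$ when $N\ge2$.

\begin{lem}\label{lem:ext}
For $\beta>0$ there are $T,\delta>0$ such that, whenever $|I|\log N\le\delta$, some $t_*$ satisfies
\[
\|b^N\|_{L^4(\{t\in I:\,|t-t_*|>TN^{-2}\}\times\T^2)}\le\beta.
\]
If $0\in I$, one can take $t_*=0$.
\end{lem}
\begin{proof}
We have $\|b^N(t)\|_{L^4}^4\les\|b^N(t)\|_{L^\infty}^2$. An arc therefore contributes $O(q^{-2})$ to the fourth power of the norm, and only $O(q^{-2}/T)$ outside the window $|t-2\pi a/q|\le TN^{-2}$. The interval $I$ meets $O(1+4^i|I|)$ arcs with $q\sim2^i$. Outside the windows with $q\le q_0$, the total is thus $O(q_0^{-2}+T^{-1}+|I|\log N)$. Choose $q_0$ and $T$ large. If $N\gg_{q_0,T}1$ and $\delta\ll_{q_0}1$, at most one of these windows meets $I$. For the remaining $N$, the whole integral is $O(|I|N^2)$, which is small for small $\delta$.
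\end{proof}

\subsection*{Frames and local compactness}
A \emph{frame} is a quadruple $(N,t_0,x_0,\xi_0)$ as in the definition of a profile. It sends a function $F$ on $\R\times\T^2$ to
\[
\widetilde F(t,x)=N^{-1}e^{-i(N^{-1}x\cdot\xi_0+N^{-2}t|\xi_0|^2)}F\big(t_0+N^{-2}t,\ x_0+N^{-1}x+2N^{-2}t\xi_0\big)
\]
on $\R\times(\R^2/2\pi N\Z^2)$, and an interval $I$ to $\widetilde I=N^2(I-t_0)$. This map preserves the free equation, \eqref{NLS}, and the $L^2_x$ and $L^4_{t,x}$ norms with respect to Lebesgue measure.

Below, either $X_n=\R^2/2\pi N_n\Z^2$ with $N_n\to\infty$, or $X_n=\R^2$ for all $n$. Functions on $X_n$ are viewed as functions on $\R^2$. Call a bounded sequence $v_n\in L^\infty L^2(\R\times X_n)$ \emph{nearly free} if for each $\beta>0$ there is $m$ with the following property. For large $n$, the line splits into $m$ intervals, on each of which $v_n$ is within $\beta$ of a free solution in $L^\infty L^2$.

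\begin{lem}\label{lem:cpt}
A nearly free sequence has a subsequence converging in $L^2_{\rm loc}(\R\times\R^2)$.
\end{lem}
\begin{proof}
By total boundedness it suffices to treat free solutions $w_n$. Their parts with frequencies in $[-H,H]^2$ are bounded in $C^1$, hence locally precompact. Consider the part with $\xi_1>H$; the other three directions are similar. The numbers $\xi_1^2$ are $H/N_n$-separated. Plancherel's theorem in $x_2$ and the mean value inequality for separated exponentials show that this part obeys
\[
\sup_{x_1}\int_{-T}^T\int|w_n|^2\,dx_2\,dt\les\Big(\frac T{N_n}+\frac1H\Big)\|w_n(0)\|_{L^2}^2,
\]
where $x_2$ runs over a period. On $\R^2$, Plancherel's theorem in $t$ gives the same bound without the first term. Let $n\to\infty$ and then $H\to\infty$.
\end{proof}

If in addition $v_n$ is bounded in $L^4(J_n\times X_n)$ for intervals with $1_{J_n}\to1_J$ almost everywhere, then $1_{J_n}v_n$ converges in $L^3_{\rm loc}$ by interpolation.

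\section{Proof of Theorem \ref{thm:profile}}\label{sec:lin}
The proof rests on three propositions. The first two reduce matters to bounded functions on squares, and the third deals with the phase.

\begin{prop}\label{prop:prog}
For $\ep>0$ there are $\delta>0$ and $J$ such that the following holds. If $\|f\|_{\ell^2}\le1$ and $\tau\log\#\supp f\le\delta$, then $f=f_0+\dots+f_J$, where $\|f_0\|_\tau\le\ep$ and $|f_i|\le n_i^{-1/2}1_{P_i}$ for $i\ge1$. Here $n_i\le\#\supp f$, and $P_i$ is a progression of rank at most $J$ and volume at most $Jn_i$.
\end{prop}

\begin{prop}\label{prop:square}
For $\ep>0$ and $r\ge0$ there are $\delta,C>0$ such that the following holds. If $P$ is a progression of rank at most $r$ and volume at most $n$, with $\tau\log n\le\delta$ and $\|1_P\|_\tau\ge\ep\sqrt n$, then $C$ translates of $[\sqrt n]^2$ cover $P$.
\end{prop}

\begin{prop}\label{prop:phase}
For $\ep>0$ there is $\delta>0$ such that, if $|f|\le N^{-1}1_{[N]^2}$, $\tau\log N\le\delta$ and $\|f\|_\tau\ge\ep$, then $\sup_{t,x}|u_f|\ge\delta N$.
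\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:profile}, assuming Propositions \ref{prop:prog}--\ref{prop:phase}]
Translate time so that $I=[-\tau/2,\tau/2]$. Then $\|u_f\|_{L^4(I\times\T^2)}\les\|f\|_\tau$. Apply Proposition \ref{prop:prog} to $\widehat\phi$. By monotonicity we may discard, at total cost $\ep$, the pieces with $\|1_{P_i}\|_\tau\le\ep\sqrt{n_i}/J$. Proposition \ref{prop:square} splits the others into $O(1)$ functions, each bounded by $1/N$ and supported in a translate of $[N]^2$, for a dyadic $N\le\sqrt{\#S}$.

It suffices to approximate each such function $f$ to an arbitrary accuracy $\ep'$, and we may assume that its square is $[N]^2$. Apply Lemma \ref{lem:boost} to $Nf$, with the probability measure proportional to $\psi(\xi/N)$ and the group of functions $e^{i(\theta+x\cdot\xi+t|\xi|^2)}$. Then
\[
f'=f-N^{-1}\psi(\cdot/N)h=N^{-1}\psi(\cdot/N)(Nf-h)
\]
satisfies $|f'|\le3N^{-1}1_{[2N]^2}$ and $\sup|u_{f'}|\les\beta N$. For $\beta,\delta\ll_{\ep'}1$, Proposition \ref{prop:phase} gives $\|f'\|_\tau\le\ep'$. Finally, $u_f-u_{f'}$ is a combination of $O_\beta(1)$ profiles with coefficients $O_\beta(1)$.
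\end{proof}

\subsection{Proof of Proposition \ref{prop:prog}}
List $\supp f$ as $\xi_1,\xi_2,\dots$ in decreasing order of $|f|$. Put $S_j=\{\xi_m:2^j\le m<2^{j+1}\}$ and $\la_j=2^{j/2}|f(\xi_{2^j})|$. Then $\la_j\le1$, $\sum\la_j^2\le3$, and $|f|\le\la_j2^{-j/2}$ on $S_j$. Choose $K$ large and then $\beta,\delta$ small, so that Lemma \ref{lem:count} with $B=1$ gives the bound $\ep^4$. Only $O(1)$ levels have $\la_j>\beta$. Fix one of them and let $n=2^j$.

Suppose that $S'\subset S_j$ is not $(1,L,n)$-sparse. Then there are distinct nonzero $a,a'\in[L]$ such that $\gtrsim n^2$ crosses in $S'$ have $\xi+a\om,\xi+a'\om\in S'$. These give $\gtrsim n^2$ solutions of $a'\xi'-a\xi''=(a'-a)\xi$ in $S'$. Two applications of Cauchy--Schwarz yield $E(S')\gtrsim n^3$. By Proposition \ref{prop:add}, a progression of rank $O(1)$ and volume $O(n)$ contains $\gtrsim n$ points of $S'$.

Starting from $S_j$, remove such subsets until the remainder is sparse. This takes $O(1)$ steps. Let $f_1,f_2,\dots$ be the restrictions of $f$ to the removed sets, over all these levels, and let $f_0$ be the rest. Monotonicity and Lemma \ref{lem:count} give $\|f_0\|_\tau\le\ep$.\qed

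\subsection{Proof of Proposition \ref{prop:square}}
We use induction on $r$, the case $r=0$ being trivial. Suppose that there is a sequence of progressions of rank $r$ with $\tau\log n\to0$ and $\|1_P\|_\tau\ge\ep\sqrt n$, for which the number of squares needed tends to infinity. All limits below are taken along this sequence. Proposition \ref{prop:stri} gives $\#P\sim n$.

If some $N_i$ is bounded along a subsequence, then $P$ is a bounded union of translates of a progression of smaller rank. If $P$ fails to be $t$-proper for a fixed $t$ along a subsequence, Proposition \ref{prop:add}(3) applies. Either case contradicts the induction hypothesis. Hence $\min N_i\to\infty$, and for each $t$ the progression is eventually $t$-proper.

\emph{Step 1: $r=2$ and $v_1,v_2$ are independent.} Otherwise $P$ lies on a line or $r\ge3$. We claim that $P$ is then eventually $(O(1),L,n)$-sparse for each fixed $L$, with a constant independent of $L$. Lemma \ref{lem:count} then gives $\limsup n^{-2}\|1_P\|_\tau^4\les1/\log K$ for every $K$, a contradiction.

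If $P$ lies on a line, at most $2n$ crosses are relevant and only $m\le2L+1$ matters, so the claim is clear. Let $r\ge3$, and let $\xi+a_l\om$, $l\le m$, be distinct points of $P$ with $\xi\in P$ and $a_l\in[L]$. Write $a_l\om=\sum_ih^l_iv_i$ with $h^l\in\prod[2N_i]$. Properness gives $a_lh^{l'}=a_{l'}h^l$. Thus the $h^l$ are $m$ distinct integer multiples of one vector $h\in\Z^r$, and so $h\in\prod[6N_i/m]$. There are $O(n/m^r)$ such vectors, and each determines $\pm\om$. This proves the claim.

\emph{Step 2: $P$ has diameter $O(\sqrt n)$.} Let $f=n^{-1/2}1_P$ and $\Lambda=\Z v_1+\Z v_2$. For $\eta\in X:=(P-P)\setminus\{0\}$ put
\[
a_i=\eta\cdot v_i,\qquad d=\gcd(a_1,a_2),\qquad H(\eta)=\max(N_1|a_1|,N_2|a_2|).
\]
On a line perpendicular to $\eta$, the coordinates $(h_1,h_2)$ move in steps of $(a_2,-a_1)/d$. Such a line contains $O(1+dn/H(\eta))$ points of $P$, so $\Rc_f(\eta)\les1/n+d/H(\eta)$. For a fixed $k$, the set $X\cap k\Lambda$ has $O(n/k^2)$ elements, all with $d\ge k$. By \eqref{eq:sumR}--\eqref{eq:pos},
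\[
k^{-2}\les o(1)+k^{-3}+\sum_{\eta\in X}\frac1{H(\eta)}.
\]
Fixing a large $k$, we find $\sum1/H(\eta)\gtrsim1$.

The $\eta$ with $a_1=0$ have the form $b\eta_0$ with $|b|\le2N_2$ and $|a_2|\ge|b|$. They contribute $O(\log N_2/N_2)=o(1)$, and likewise for $a_2=0$. Among the other $\eta$, at most $O(T^2/n)$ have $H(\eta)\le T$, because $\eta\mapsto(a_1,a_2)$ is injective. So for a large constant $B$, the terms with $H\le n/B$ or $H\ge Bn$ are negligible. It follows that $\gtrsim n$ elements of $X$ have $H(\eta)\les n$.

Assume $D:=N_1|v_1|\ge N_2|v_2|$. For fixed $h_2$, the number $a_1$ moves in steps of $|v_1|^2$ as $h_1$ varies. Hence
\[
n\les N_2\Big(1+\frac n{N_1|v_1|^2}\Big)\les\frac n{N_1}+\frac{n^2}{D^2}.
\]
Thus $D\les\sqrt n$, and boundedly many squares cover $P$. This is a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:phase}}
In this subsection $|f|\le N^{-1}1_{[N]^2}$, so that $|\rho_f|\les1$. For $0\ne\eta\in[2N]^2$, a line perpendicular to $\eta$ contains $O(N\gcd(\eta)/|\eta|)$ points of $[N]^2$. Hence
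\begin{equation}\label{eq:triv}
\frac{\Rc_f(\eta)}{\gcd(\eta)}\les\frac1{N|\eta|}.
\end{equation}

\begin{lem}\label{lem:dir}
Let $j\in\{1,2\}$ and $\sum_\eta\int|\rho_f|^{2j}d\mu\ge\ep$. Let $k\ge1$, $L=2N/k$ and $\tau\log N\ll_{\ep,k}1$. Then $L\gg_{\ep,k}1$, and $\gtrsim_\ep L^2$ vectors $\om\in[L]^2$ satisfy $|\om|\gtrsim_\ep L$ and
\[
Y(\om):=\sup_t|\rho_f(t,k\om)|^{2j-2}\,\frac{\Rc_f(k\om)}{\gcd(k\om)}\gtrsim_\ep N^{-2}.
\]
The constants in $\gtrsim_\ep$ do not depend on $k$.
\end{lem}
\begin{proof}
Since $\ep\les\tau N^2$, the number $N$ is large. By \eqref{eq:sumR}--\eqref{eq:pos}, $\sum_{\om\ne0}Y(\om)\gtrsim k^{-2}\sim L^2N^{-2}$. By \eqref{eq:triv}, $Y(\om)\les N^{-2}L/|\om|$. The terms with $|\om|\ll L$ are therefore negligible, and the others are $O(N^{-2})$ each.
\end{proof}

\begin{lem}\label{lem:U3}
If $\|f\|_\tau\ge\ep$ and $\tau\log N\ll_\ep1$, then $\int_G|\A_f|^4\gtrsim_\ep1$.
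\end{lem}
\begin{proof}
Let $\om$ be one of the vectors given by Lemma \ref{lem:dir} with $j=1$. A lattice line perpendicular to $\om$ splits into $\gcd(\om)$ cosets of $\Z\om^\perp$. Each coset meets $[N]^2$ in at most $H=O(k)$ consecutive points. By the Cauchy--Schwarz and van der Corput inequalities,
\[
\frac k{N^2}\les\frac{\Rc_f(k\om)}{\gcd(\om)}\le2\sum_{|b|<H}\Big(1-\frac{|b|}H\Big)\sum_\xi D_{k\om}f(\xi+b\om^\perp)\overline{D_{k\om}f(\xi)}.
\]
The right side is nonnegative for every $\om\in\Z^2$. Summing over $\om$ gives
\[
\sum_{|b|<H}|T_b|\gtrsim\frac1k,\qquad T_b=\sum_{\xi,\om\in\Z^2}D_{k\om}f(\xi+b\om^\perp)\overline{D_{k\om}f(\xi)}.
\]
Since $T_0\les k^{-2}$, we can fix $k=k(\ep)$ so that $|T_b|\gtrsim1$ for some $0<|b|<H$.

Identify $\Z^2$ with $\Z[i]$. The four points in $T_b$ are $\xi+c\om$ with $c\in\{0,k,ib,k+ib\}$. The first two are congruent modulo $k$. By pigeonholing we may restrict $f$ at both of them to one residue class. Take a prime $p\sim N$ with $p>10(k+H)N$. Because of this restriction, passing to $\Z[i]/p\Z[i]$ creates no new configurations. As $p$ is large, the differences of the four coefficients are units. Proposition \ref{prop:vN} now gives
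\[
1\les\|Nf\|_{U^3(\Z[i]/p\Z[i])}^8=(N/p)^8\int_G|\A_f|^4.\qedhere
\]
\end{proof}

The next lemma takes the place of an inverse theorem.

\begin{lem}\label{lem:large}
If $\|f\|_\tau\ge\ep$ and $\tau\log N\ll_\ep1$, then $\sum_\eta\int|\rho_f|^4d\mu\gtrsim_\ep1$.
\end{lem}
\begin{proof}
Define the dual function
\[
g(\xi)=\sum_{\eta,\zeta}\widehat\mu(2\eta\cdot\zeta)f(\xi+\eta)f(\xi+\zeta)\overline{f(\xi+\eta+\zeta)}.
\]
For every finitely supported $h$,
\begin{equation}\label{eq:g}
\langle h,g\rangle=\iint u_h\,\overline{|u_f|^2u_f}\,dx\,d\mu.
\end{equation}
The function $g$ is supported in $[3N]^2$. By \eqref{eq:norm} and Proposition \ref{prop:stri},
\[
|g|\le N^{-3}\sum_{\eta,\zeta\in[2N]^2}\widehat\mu(2\eta\cdot\zeta)\le N^{-5}\|1_{[5N]^2}\|_\tau^4\les N^{-1}.
\]
In particular $\|f\|_\tau,\|g\|_\tau\les1$. Taking $h=f$ in \eqref{eq:g} gives $\|g\|_{\ell^2}\gtrsim1$. Taking $h=g$ then gives $\|g\|_\tau\gtrsim1$. Lemma \ref{lem:U3}, applied to a constant multiple of $g$, yields $\int_G|\A_g|^4\gtrsim1$.

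Now take $h=W_zg$ in \eqref{eq:g}. By Cauchy--Schwarz and Plancherel,
\[
|\A_g(z)|^2\le\|f\|_\tau^4\iint|u_f|^2|u_{W_zg}|^2dx\,d\mu=\|f\|_\tau^4\sum_\eta\int\overline{\rho_f}\,\rho_{W_zg}\,d\mu.
\]
Multiply by $|\A_g(z)|^2$, integrate over $G$, and use \eqref{eq:cube}:
\[
1\les\sum_\eta\int|\rho_f||\rho_g|^3d\mu\le\Big(\sum_\eta\int|\rho_f|^4d\mu\Big)^{1/4}\Big(\sum_\eta\int|\rho_g|^4d\mu\Big)^{3/4}.
\]
The last factor is bounded, because $|\rho_g|\les1$ and $\|g\|_\tau\les1$.
\end{proof}

\begin{lem}\label{lem:rigid}
For $c>0$ there is $\sigma>0$ such that the following holds for $L\gg_c1$. Let $\Omega\subset[L]^2$ and let $y:\Omega\to\T^2$. Suppose that the graph $Z$ of $y$ has $E(Z)\ge cL^6$, and that $|y(\om)\cdot\om^\perp|_\T\le\sigma$ on $\Omega$. Then there are $y_0\in\T^2$ and $\theta\in\R$ such that $|y(\om)-y_0-\theta\om|_\T\les_c1/L$ for $\gtrsim_cL^2$ points $\om\in\Omega$.
\end{lem}
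\begin{proof}
The implicit constants will not depend on $\sigma$, which is chosen last. By Proposition \ref{prop:add}(1) we may pass to a subset with $\#Z\sim L^2$ and $\#(mZ-m'Z)\les_{m,m'}L^2$.

At least half of the pairs in $Z^2$ have a difference with $\gtrsim L^2$ representations. Since $Z$ is a graph, at most $\#Z$ pairs have a given first coordinate of the difference. So there is a set $H\subset[2L]^2$ with $\#H\gtrsim L^2$, and for each $h\in H$ a point $y_h\in\T^2$, such that
\[
\Omega_h=\{\om\in\Omega:(\om,y(\om))+(h,y_h)\in Z\}
\]
has $\gtrsim L^2$ elements. Subtracting the hypotheses at $\om+h$ and at $\om$, we get
\begin{equation}\label{eq:polar}
|y(\om)\cdot h^\perp+y_h\cdot(\om+h)^\perp|_\T\le2\sigma,\qquad\om\in\Omega_h.
\end{equation}
Let $\ell,q\les1$ be given by Lemma \ref{lem:gen} for all the sets $\Omega_h$. Put $m=3\ell$ and $\Gamma=\{\gamma:(0,\gamma)\in mZ-mZ\}$. The translates of $Z$ by $\{0\}\times\Gamma$ are disjoint and lie in $(m+1)Z-mZ$. Hence $\#\Gamma\les1$.

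Call $\gamma\in\Gamma$ \emph{frequent} if
\begin{equation}\label{eq:freq}
|\gamma\cdot h^\perp|_\T\le4m\sigma
\end{equation}
for at least $\#H/\#\Gamma$ values of $h\in H$. By Proposition \ref{prop:weyl}, there is $1\le q_1\les1$ with $|q_1\gamma|_\T\les\sigma/L$ for all frequent $\gamma$. By counting, there is an $h\in H$ for which \eqref{eq:freq} holds only for frequent $\gamma$. Fix this $h$.

Suppose that $\sum_{i\le m}(\om_i-\om_i')=0$ with $\om_i,\om_i'\in\Omega_h$. Then $\gamma=\sum(y(\om_i)-y(\om_i'))$ belongs to $\Gamma$, and \eqref{eq:polar} implies \eqref{eq:freq}. Therefore
\begin{equation}\label{eq:hom}
\Big|q_1\sum_{i\le m}(y(\om_i)-y(\om_i'))\Big|_\T\les\sigma/L.
\end{equation}
For $n\in[L]^2$ choose a representation $qn=\sum_{i\le\ell}(\om_i-\om_i')$ in $\Omega_h$, and put $\Psi(n)=q_1\sum_{i\le\ell}(y(\om_i)-y(\om_i'))$. By \eqref{eq:hom}, $\Psi$ has additive defect $O(\sigma/L)$. For the same reason, $q_1(y(\om)-y(\om'))=\Psi(n)+O(\sigma/L)$ whenever $\om,\om'\in\Omega_h$ and $\om-\om'=qn$. Apply Lemma \ref{lem:hyers} and restrict to a popular residue class modulo $q$. We obtain $y_1\in\T^2$ and a real matrix $\Theta$ such that
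\[
q_1y(\om)=y_1+\Theta\om+O(\sigma/L)
\]
in $\T^2$, for $\gtrsim L^2$ points $\om$.

At these points $|(y_1+\Theta\om)\cdot\om^\perp|_\T\les\sigma$. The quadratic coefficients of this polynomial are $\Theta_{21}$, $\Theta_{22}-\Theta_{11}$ and $-\Theta_{12}$. By Proposition \ref{prop:weyl}, for some $1\le q_2\les1$ the matrix $q_2\Theta$ is a multiple of the identity up to $O(L^{-2})$, modulo matrices with entries in $2\pi\Z$. Hence $q_1q_2y(\om)=q_2y_1+\theta_1\om+O(1/L)$ for some $\theta_1\in\R$. Divide by $q_1q_2$ and pigeonhole among the $(q_1q_2)^2$ possible roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phase}]
Let $k$ be large and $L=2N/k$. Until $k$ is fixed, all constants are independent of it. By Lemma \ref{lem:large}, Lemma \ref{lem:dir} with $j=2$, and \eqref{eq:triv}, there are a set $\Omega\subset[L]^2$ with $\#\Omega\gtrsim L^2$ and times $t_\om$ such that
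\[
|\A_f(k\om,2t_\om k\om)|\gtrsim1,\qquad\om\in\Omega.
\]
The function $\A_f$ is $O(N)$-Lipschitz in its second variable. Round $2t_\om k\om$ to a point $y(\om)$ of the subgroup $\Gamma_0=\frac{2\pi}{CN}\Z^2/2\pi\Z^2$, where $C=O(1)$ is a large integer. With $z_\om=(k\om,y(\om))$, we still have $|\A_f(z_\om)|\gtrsim1$. Since $\om\cdot\om^\perp=0$,
\[
|y(\om)\cdot\om^\perp|_\T\les L/N\les1/k.
\]

Choose unimodular $c_\om$ with $c_\om\A_f(z_\om)>0$. Then $\|\sum c_\om W_{z_\om}f\|_{\ell^2}\gtrsim L^2$, and squaring gives
\[
\sum_{\om,\om'\in\Omega}|\A_f(z_\om-z_{\om'})|\gtrsim L^4.
\]
By Plancherel, $\sum_{y\in\Gamma_0}|\A_f(\eta,y)|^2\les1$ for every $\eta$. Hence $|\A_f|^2$ has sum $O(L^2)$ over $k[2L]^2\times\Gamma_0$. By Cauchy--Schwarz, the graph of $y$ has energy $\gtrsim L^6$.

Now fix $k=k(\ep)$ so large that Lemma \ref{lem:rigid} applies. Pigeonhole its error term into cells of size $\ll1/N$ and use the Lipschitz bound again. With $t_0=\theta/2k$ we find $y_0$ such that
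\[
\sum_\eta|\A_f(\eta,y_0+2t_0\eta)|^2\gtrsim N^2.
\]
Up to phases, the numbers $\A_f(\eta,y_0+2t_0\eta)$ are the Fourier coefficients of $u_f(t_0,x)\overline{u_f(t_0,x+y_0)}$. Therefore $N^2\les\|u_f(t_0)\|_{L^\infty}^2\|f\|_{\ell^2}^2$.
\end{proof}

\subsection{Concentration and proof of Corollary \ref{cor:inv}}
\begin{lem}\label{lem:conc}
For $\ep>0$ there is $\delta>0$ such that the following holds. Let $\phi,S,I$ be as in Theorem \ref{thm:profile}, and suppose that $\|F\|_{L^4(I\times\T^2)}\le1$ and $\int_I\int|F|^3|e^{it\De}\phi|\ge\ep$. Then there is a frame with $t_0\in I$ and $|I|^{-1}\les_\ep N^2\le\#S$ such that
\[
\int_{\widetilde I\cap[-1,1]}\int_{|x|\le1}|\widetilde F|^3\gtrsim_\ep1.
\]
\end{lem}
\begin{proof}
By Theorem \ref{thm:profile} and H\"older's inequality, $\int_I\int|F|^3|b|\gtrsim1$ for some profile $b$. By Lemma \ref{lem:ext}, this remains true after intersecting $I$ with a window of length $O(N^{-2})$. In the frame of $b$ the window has bounded length, and $|\widetilde b|$ is bounded, Lipschitz and bounded in $L^2_x$. The part of $\widetilde b$ where $|\widetilde b|\le\beta$ has $L^4$ norm $O(\beta^{1/2})$ on the window, and can be discarded for small $\beta$. The remaining set is covered by $O(1)$ unit cylinders with centres at times in $\widetilde I$. One of them carries $\int|\widetilde F|^3\gtrsim1$, and we recentre the frame there. H\"older's inequality gives $N^2|I|=|\widetilde I|\gtrsim1$.
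\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inv}]
Suppose that $\phi_n,I_n$ are counterexamples with $\delta\to0$. Apply Lemma \ref{lem:conc} with $F$ a multiple of $u_n=e^{it\De}\phi_n$. The resulting scales $N_n$ tend to infinity. By Lemma \ref{lem:cpt}, a subsequence of $\widetilde u_n$ converges to a nonzero free solution $w$ on $\R^2$, and $\widetilde u_n(0)\rightharpoonup w(0)$. The translates and modulates of $\check\psi$ span a dense subspace of $L^2(\R^2)$, so $w(0)$ correlates with one of them. Approximate its modulation by points of $N_n^{-1}\Z^2$, periodize, and undo the frame. This gives profiles whose correlation with $\phi_n$ stays away from zero, a contradiction.
\end{proof}
The same argument works with any nonzero bump function in place of $\psi$, for instance the annular one used in \cite{HK2}.

\section{Global well-posedness of \eqref{NLS}}\label{sec:gwp}
Fix $M>0$, with $M<\|Q\|_{L^2}$ in the focusing case. We use the following two results.

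\begin{prop}[\cite{Ddef,Dfoc}]\label{prop:dodson}
For data with $\|v_0\|_{L^2(\R^2)}\le M$, the cubic NLS on $\R^2$ has a unique global solution in $C_tL^2_x\cap L^4_{t,x}$, and $\|v\|_{L^4(\R\times\R^2)}\les_M1$.
\end{prop}

\begin{prop}[\cite{Bo}; see also \cite{BGT}]\label{prop:lwp}
For $s>0$, \eqref{NLS} is locally well-posed in $H^s(\T^2)$, on a time interval whose length is bounded below in terms of $\|u_0\|_{H^s}$. The solution depends continuously on the data in $C_tH^s\cap L^4_{t,x}$ and conserves mass. Higher Sobolev regularity persists on the same interval.
\end{prop}

\subsection{Cutoff solutions}
A \emph{cutoff solution} on $X=\R^2$ or on a torus is a triple $(v,w,J)$, where $J$ is an interval, $w$ is a free $L^2$ solution, $v\in C_tL^2\cap L^4(J\times X)$, and
\begin{equation}\label{eq:cut}
v(t)=w(t)\mp i\int_{-\infty}^te^{i(t-t')\De}\big(1_J|v|^2v\big)(t')\,dt'.
\end{equation}
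Conservation of mass gives $\|v(t)\|_{L^2}=\|w(t)\|_{L^2}$ for all $t$.

\begin{lem}\label{lem:limit}
Let $(v_n,w_n,J_n)$ be cutoff solutions on $X_n$ with $\|w_n\|_{L^\infty L^2}\le M$. Suppose that $v_n$ is nearly free and bounded in $L^4(J_n\times X_n)$. Suppose also that, whenever $\widehat\chi\in C_0^\infty(\R^2)$, the periodization $\chi_n$ of $e^{it\De}\chi$ to $X_n$ satisfies
\begin{equation}\label{eq:tail}
\lim_{T\to\infty}\limsup_{n\to\infty}\|\chi_n\|_{L^4((J_n\cap\{t<-T\})\times X_n)}=0.
\end{equation}
Then, along a subsequence, there is a cutoff solution $(v,w,J)$ on $\R^2$ with $\|w\|_{L^\infty L^2}\le M$, such that $w_n\to w$ in $L^2_{\rm loc}$ and $1_{J_n}v_n\to1_Jv$ in $L^3_{\rm loc}$.
\end{lem}
\begin{proof}
Lemma \ref{lem:cpt} provides the limits. The function $w$ is free, and $v\in L^\infty L^2\cap L^4(J\times\R^2)$. Pair \eqref{eq:cut} with $\chi_n(t)$:
\[
\langle v_n(t)-w_n(t),\chi_n(t)\rangle=\mp i\int_{J_n\cap(-\infty,t)}\langle|v_n|^2v_n,\chi_n\rangle\,dt'.
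\]
By \eqref{eq:tail} and H\"older's inequality, the times $t'<-T$ are negligible as $T\to\infty$. On bounded time intervals, unfold the pairings to $\R^2$. They converge, by the local convergence and the rapid decay of $e^{it\De}\chi$. Thus \eqref{eq:cut} holds in the limit for almost every $t$, and the Euclidean Strichartz estimate gives $v\in C_tL^2$.
\end{proof}

\begin{lem}\label{lem:euclid}
For $c>0$ there is $c'=c'(c,M)>0$ with the following property. Let $(v,w,J)$ be a cutoff solution on $\R^2$ with $\|w\|_{L^\infty L^2}\le M$, and let $I\subset J\cap[-1,1]$ be an interval. If $\int_I\int_{|x|\le1}|v|^3\ge c$, then $\|w\|_{L^4(I\times\R^2)}\ge c'$.
\end{lem}
\begin{proof}
Take a sequence of counterexamples with $c'\to0$. By Proposition \ref{prop:dodson}, $v_n$ is bounded in $L^4(J_n\times\R^2)$. Split $J_n$ into intervals on which this norm is small. The dual Strichartz estimate then shows that $v_n$ is nearly free. Condition \eqref{eq:tail} holds because $e^{it\De}\chi\in L^4(\R\times\R^2)$.

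Pass to the limit by Lemma \ref{lem:limit}, with $I_n\to I$. Then $\int_I\int_{|x|\le1}|v|^3\ge c$, so $|I|>0$ and $v\ne0$. But $w$ vanishes on $I\times\R^2$, hence everywhere. This contradicts $\|v(t)\|_{L^2}=\|w(t)\|_{L^2}$.
\end{proof}

\subsection{Propagation of regularity}
\begin{lem}\label{lem:local}
For $0<s<1$ there is $\ep_0>0$ such that the following holds. Let $R\ge2$ be dyadic, and let $u$ be a smooth solution on $I=[t_0,t_1]$ with
\[
|I|\log R\le1,\qquad\|u(t_0)\|_{H^s}\le R^s,\qquad\|u\|_{L^4(I\times\T^2)}\le\ep_0.
\]
Then $\|u\|_{L^\infty H^s}\les R^s$, and $\|P_{>L}u\|_{L^\infty L^2\cap L^4_{t,x}}\les(R/L)^{s/2}$ for dyadic $L\ge R$.
\end{lem}
\begin{proof}
For dyadic $L\ge R$ let $\ell_L=\log L/\log R$. Tile $\Z^2$ by squares $C$ of side $L$. The sharp projections $P_C$ are uniformly bounded on $L^4$ and $L^{4/3}$. On $I$ define
\[
\|w\|_{X_L}=\|P_Cw\|_{L^4_t\ell^2_CL^4_x},\qquad\|w\|_Y=\|w\|_{L^\infty L^2}+\sup_{L\ge R}\ell_L^{-1/4}\|w\|_{X_L}.
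\]
Proposition \ref{prop:stri} and Minkowski's inequality give $\|e^{it\De}\phi\|_Y\les\|\phi\|_{L^2}$. By duality and the Christ--Kiselev lemma \cite{CK}, the Duhamel integral $\mathcal IF$ from $t_0$ satisfies
\[
\|\mathcal IF\|_Y\les\ell_L^{1/4}\|P_CF\|_{L^{4/3}_t\ell^2_CL^{4/3}_x}.
\]
If $V$ has frequencies in $[2L]^2$, then $VP_Cw$ and $V\overline{P_Cw}$ meet only the tiles near $C$ and $-C$, respectively. H\"older's inequality therefore gives
\begin{equation}\label{eq:pot}
\|\mathcal I(Vw)\|_Y+\|\mathcal I(V\overline w)\|_Y\les\ell_L^{1/2}\|V\|_{L^2_{t,x}}\|w\|_Y.
\end{equation}

For $h\in\R^2$ let $u^h=u(t,x+h)$ and $w_h=u^h-u$. Put $\nu=\sup_{h\ne0}(R|h|)^{-s}\|w_h\|_Y$. The kernel of $P_L$ has mean zero, so $P_Lu$ is an integral of the $w_h$ against it. Hence $\|P_Lu\|_Y\les(R/L)^s\nu$, and summation gives
\begin{equation}\label{eq:high}
\|P_{>L}u\|_{L^\infty L^2\cap L^4_{t,x}}\les(R/L)^{s/2}\nu,\qquad L\ge R.
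\end{equation}
The difference solves
\[
(i\partial_t+\De)w_h=\pm(V_1w_h+V_2\overline{w_h}),\qquad V_1=|u^h|^2+|u|^2,\quad V_2=u^hu.
\]
We have $\|V_i\|_{L^2}\les\ep_0^2$. For $L\ge16R$, one factor in $P_LV_i$ must have high frequency, so $\|P_LV_i\|_{L^2}\les\ep_0\|P_{>L/16}u\|_{L^4}$. By \eqref{eq:pot} and \eqref{eq:high},
\[
\|w_h\|_Y\les\|w_h(t_0)\|_{L^2}+\ep_0(\ep_0+\nu)\|w_h\|_Y.
\]
Since $\|w_h(t_0)\|_{L^2}\les(R|h|)^s$, this implies $\nu\les1+\ep_0(\ep_0+\nu)\nu$. As $u$ is smooth, $\nu$ is continuous in $t_1$, and it is $O(1)$ at $t_1=t_0$. For small $\ep_0$ we conclude that $\nu\les1$ and $\|w_h\|_{L^\infty L^2}\les\|w_h(t_0)\|_{L^2}$. Square the last bound, integrate against $|h|^{-2-2s}dh$, and use conservation of mass to get the $H^s$ estimate.
\end{proof}

\subsection{Proof of Theorems \ref{thm:def} and \ref{thm:foc}}
\begin{prop}\label{prop:main}
For $0<s<1$ there are $A,\delta>0$, depending on $s$ and $M$, such that the following holds. If $R\ge2$ is dyadic and $u$ is a smooth solution on $[0,T]$ with
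\[
T\log R\le\delta,\qquad\|u(0)\|_{L^2}\le M,\qquad\|u(0)\|_{H^s}\le R^s,
\]
then $\|u\|_{L^4([0,T]\times\T^2)}\le A$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:def} and \ref{thm:foc}, assuming Proposition \ref{prop:main}]
By persistence of regularity we may assume $s<1$. Let $u$ be smooth. Apply Lemma \ref{lem:local} on $O(A^4)$ subintervals, decreasing $\delta$ if necessary. In the situation of Proposition \ref{prop:main}, this gives $\|u\|_{L^\infty H^s}\le(C_1R)^s$ for a dyadic constant $C_1=C_1(s,M)$.

Take a dyadic $R_0\sim2+\|u_0\|_{H^s}^{1/s}$ with $R_0\ge2$ and $R_0^s\ge\|u_0\|_{H^s}$, and iterate with $R_i=C_1^iR_0$. After $k$ steps we have covered a time
\[
\sum_{i<k}\frac\delta{\log R_i}\gtrsim\ln\Big(1+\frac k{\log R_0}\Big).
\]
Any given $T$ is reached with $k\les_T\log R_0$. Hence the $H^s$ norm stays bounded on $[0,T]$, the solution is global by Proposition \ref{prop:lwp}, and $\|u\|_{L^4([0,T]\times\T^2)}^4\le kA^4$. This is \eqref{eq:main}.

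For general $u_0\in H^s$, apply these uniform bounds to the data $P_{\le N}u_0$ and pass to the limit by Proposition \ref{prop:lwp}. Negative times follow by time reversal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix a small $\ep_1\le\ep_0$. Let $m$ be a large integer and $A=m^{1/4}\ep_1$. Suppose that no $\delta$ works. Then there are smooth solutions $u_n$ with the stated bounds on the data, with $T_n\log R_n\to0$ and $\|u_n\|_{L^4([0,T_n]\times\T^2)}=A$. Increasing $R_n$ slowly, we may assume $R_n\to\infty$.

Split $[0,T_n]$ into intervals $I_{n,1},\dots,I_{n,m}$, on each of which the $L^4$ norm equals $\ep_1$. Put $P=P_{\le R_n^2}$. Applying Lemma \ref{lem:local} $m$ times shows that $(1-P)u_n\to0$ in $L^\infty L^2\cap L^4_{t,x}$. By Proposition \ref{prop:stri}, duality and the Christ--Kiselev lemma, every interval $I=[t',t'']\subset[0,T_n]$ therefore satisfies
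\begin{equation}\label{eq:duh}
\|u_n-e^{i(t-t')\De}Pu_n(t')\|_{L^\infty L^2\cap L^4_{t,x}(I\times\T^2)}\le C\|u_n\|_{L^4(I\times\T^2)}^3+o(1),
\end{equation}
with $C$ absolute.

Fix $j$, and let $t'$ be the left endpoint of $I_{n,j}$. For large $n$, \eqref{eq:duh} gives
\[
\int_{I_{n,j}}\int|u_n|^3\,|e^{i(t-t')\De}Pu_n(t')|\ge\ep_1^4-C\ep_1^6-o(1)\ge\ep_1^4/2.
\]
Lemma \ref{lem:conc} provides frames, centred at times in $I_{n,j}$, with $N_n\to\infty$ and $\log N_n\les\log R_n$, such that
\begin{equation}\label{eq:bubble}
\int_{\widetilde I_{n,j}\cap[-1,1]}\int_{|x|\le1}|\widetilde u_n|^3\ge c.
\end{equation}
Here $c>0$ is independent of $m$.

Extend $u_n$ outside $[0,T_n]$ by the free flow. Let $v_n$, $w_n$ and $J_n$ be the images of $u_n$, $e^{it\De}u_n(0)$ and $[0,T_n]$ under the frame. They form cutoff solutions, and $v_n$ is nearly free by \eqref{eq:duh}. If $\widehat\chi$ is supported in $[-H,H]^2$ with $H$ dyadic, then $\chi_n$ is a constant multiple of the spatial convolution of $\chi$ with $N_n^{-1}b^{HN_n}(t/N_n^2,x/N_n)$. Since $0\in J_n$ and $T_n\log(HN_n)\to0$, Lemma \ref{lem:ext} gives \eqref{eq:tail}.

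By Lemma \ref{lem:limit}, a subsequence converges to a cutoff solution on $\R^2$, and \eqref{eq:bubble} passes to the limit. Lemma \ref{lem:euclid} and Fatou's lemma now yield
\[
\liminf_{n\to\infty}\|e^{it\De}u_n(0)\|_{L^4(I_{n,j}\times\T^2)}\ge c',
\]
with $c'>0$ independent of $m$. Passing to successive subsequences, we obtain this for all $j\le m$.

On the other hand, Proposition \ref{prop:stri} gives
\[
\|e^{it\De}u_n(0)\|_{L^4([0,T_n]\times\T^2)}\les M+\sum_{L>R_n^2\text{ dyadic}}(1+T_n\log L)^{1/4}(R_n/L)^s=M+o(1).
\]
The intervals $I_{n,j}$ do not overlap, so $m(c')^4\les M^4$. This is false for large $m$.
\end{proof}

\end{document}
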